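\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\mathsf{Im}\,}
\newcommand{\Ker}{\mathsf{Ker}\,}
\newcommand{\coker}{\mathsf{Coker}\,}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[A short proof of the realization theorem]
{A short proof of the realization theorem for modules of
constant Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

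\begin{document}
\begin{abstract}
Let $k$ be a field of characteristic $p$ and $E$ an elementary abelian
group of order $p^r$. Benson and Pevtsova showed that every rank $s$
vector bundle on $\bP^{r-1}$, after pullback by Frobenius if $p$ is odd,
comes from a $kE$-module of stable constant Jordan type $[1]^s$.
We give a short proof in which the module is a Heller shift of the
cokernel of a single explicit matrix.
\end{abstract}
\maketitle

\section{Introduction}

Modules of constant Jordan type originate in the work of Carlson,
Friedlander and Pevtsova \cite{CFP}, and Friedlander and Pevtsova
\cite{FP} showed how to attach vector bundles to them. For an elementary
abelian $p$-group $E$ of rank $r$ and a field $k$ of characteristic $p$,
Benson and Pevtsova \cite{BP} assembled the Jordan blocks of length $i$
of such a $kE$-module $M$ into a bundle $\cF_i(M)$ on $\bP^{r-1}$.
The subject is treated at length in \cite{Benson:book}, and is related to
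matrix factorizations in \cite{Benson:hyper}. Our purpose is to give a
simpler proof of the main theorem of \cite{BP}. Write
$F\colon\bP^{r-1}\to\bP^{r-1}$ for the Frobenius morphism, which raises
the homogeneous coordinates to the $p$th power.

\begin{theorem}[Benson--Pevtsova]\label{th:main}
Let $\cF$ be a rank $s$ vector bundle on $\bP^{r-1}$. Then some finitely
generated $kE$-module $M$ of stable constant Jordan type $[1]^s$ satisfies
\begin{itemize}
\item[(i)] $\cF_1(M)\cong\cF$, in the case $p=2$;
\item[(ii)] $\cF_1(M)\cong F^*(\cF)$, in the case $p>2$.
\end{itemize}
\end{theorem}

The proof in \cite{BP} takes a finite resolution of $\cF$ by sums of line
bundles, transfers it to the stable module category, and builds $M$ by a
tower of mapping cones. At each stage the next map has to be extended over
the previous cone, and the resulting sequence has to be locally split,
so that $\cF_1$ is exact on it.

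We replace the tower by one cokernel. Throughout, put
\[ (\ep,q)=(1,1)\ \text{ if } p=2, \qquad
   (\ep,q)=(2,p)\ \text{ if $p$ is odd}. \]
The sum $W=\bigoplus_{m\ge0}\Omega^{-\ep m}k$ is a finitely generated
graded module over $S=k[x_1,\dots,x_r]$. If $N$ is a finitely generated
graded $S$-module with associated sheaf $\cF$, then our module is
\[ M=\Omega^{\ep n}\bigl((W\otimes_S N)_n\bigr),\qquad n\gg0. \]
Since $\cF$ is locally free, tensoring with $N$ is exact in large degrees.
It therefore commutes there with the functors $\cF_i$, and the answer can be
read off from $W$. The argument needs no resolution of $\cF$, no
triangulated or exact categories, no locally split sequences, and no
comparison of $\cF_i$ with its fibers. The deepest result quoted is
Serre's theorem on large twists of a coherent sheaf.

Several ingredients are borrowed. Lemma~\ref{le:shift} and
Proposition~\ref{pr:W} are versions of Corollary~3.3 and Lemmas~4.1--4.2
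of \cite{BP}, and the calculation producing a $p$th power is essentially
the one made there. We prove both from scratch, shortening the proofs by
using the sheaf $\Ker\theta/\im\theta^{p-1}$ of \cite{FP}; see also
\cite{Stark} for its behavior under Heller shifts. The action of $S$ is by
the operators of Gulliksen \cite{Gulliksen} and Eisenbud \cite{Eisenbud}.
The idea of working in a high degree and then resolving backwards is
familiar from the treatment of the Bernstein--Gelfand--Gelfand
correspondence by Eisenbud, Fl{\o}ystad and Schreyer \cite{EFS}, which
applies to $kE$ when $p=2$. Our contribution is the argument with
$W\otimes_SN$ in Section~\ref{se:main}.\footnote{Numbered references to
\cite{BP}, and the description of its proof, follow the arXiv text. We
cite the journal version and \cite{Benson:book} from memory. As we recall
them, they also realize a whole resolution of $\cF$, and use commuting
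chain maps representing the cohomology generators to do so.}

Section~\ref{se:setup} fixes notation and explains how to detect the
Jordan type. Section~\ref{se:syz} constructs $W$ and computes $\cF_1$ on
it. Section~\ref{se:main} contains the proof of Theorem~\ref{th:main}.


\section{The functors $\cF_i$}\label{se:setup}

Choose generators $g_1,\dots,g_r$ of $E$ and put $X_i=g_i-1$, so that
\[ kE=k[X_1,\dots,X_r]/(X_1^p,\dots,X_r^p). \]
Let $M$ be a finitely generated $kE$-module. For a field $K\supseteq k$ and
$0\ne\alpha\in K^r$, the operator $X_\alpha=\sum\alpha_iX_i$ on
$M\otimes_kK$ has $p$th power zero. If the lengths of its Jordan blocks do
not depend on $K$ or $\alpha$, then $M$ has \emph{constant Jordan type}.
If moreover $s$ of the blocks have length $1$ and the rest have length $p$,
then $M$ has \emph{stable constant Jordan type} $[1]^s$.

Let $\cO$ be the structure sheaf of $\bP^{r-1}=\Proj k[Y_1,\dots,Y_r]$ and
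let $\wt M=M\otimes_k\cO$. We use the symbol $\theta$, or $\theta_M$, for
each of the maps
\[ \textstyle\sum_i X_i\otimes Y_i\colon\wt M(j)\to\wt M(j+1). \]
Twists are chosen so that $\Ker\theta$ and $\im\theta^j$ lie in $\wt M$,
and $\coker\theta^j=\wt M/\im\theta^j$. For $1\le i\le p$ and arbitrary
$M$, the coherent sheaf $\cF_i(M)$ is defined in \cite{BP} as
\[ \cF_i(M)=\frac{\Ker\theta\cap\im\theta^{i-1}}
                 {\Ker\theta\cap\im\theta^{i}}. \]
The \emph{rank} of a coherent sheaf is the dimension of its generic stalk.

\begin{lemma}\label{le:type}\
\begin{enumerate}
\item $M$ has constant Jordan type if and only if $\coker\theta^j$ is
locally free for $1\le j<p$. The number of blocks of length $i$ is then
the rank of $\cF_i(M)$.
\item If $M$ has stable constant Jordan type $[1]^s$, then
$\cF_1(M)=\Ker\theta/\im\theta^{p-1}$, and $\cF_i(M)=0$ for $1<i<p$.
\end{enumerate}
\end{lemma}

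\begin{proof}
(1) Cokernels commute with base change, so the fiber of $\coker\theta^j$ at
$\alpha$ is $\coker X_\alpha^j$. Knowing the dimensions of these spaces is
the same as knowing the Jordan type of $X_\alpha$. A coherent sheaf on
$\bP^{r-1}$ is locally free exactly when its fibers have constant dimension
\cite[II, Ex.~5.8]{Hartshorne}, and this proves the first statement. For
the second, passage to the generic stalk is exact and turns $\theta$ into
an operator $X_\alpha$, and $\dim(\Ker X_\alpha\cap\im X_\alpha^{i-1})$ is
the number of blocks of length at least $i$.

(2) The sheaf $(\Ker\theta\cap\im\theta)/\im\theta^{p-1}$ has rank zero,
because every block of length at least $2$ has length $p$. It is a subsheaf
of the locally free sheaf $\coker\theta^{p-1}$, so it vanishes. Thus
$\Ker\theta\cap\im\theta^j=\im\theta^{p-1}$ for $1\le j<p$.
\end{proof}


\section{Syzygies}\label{se:syz}

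As usual, $\Omega M$ is the kernel of a projective cover of $M$.
Projective $kE$-modules are free.

\begin{lemma}\label{le:shift}
Let $0\to M'\to P^0\to\dots\to P^{\ep-1}\to M\to0$ be an exact sequence of
finitely generated $kE$-modules whose $\ep$ middle terms are free. If one of
$M$, $M'$ has stable constant Jordan type $[1]^s$, then so does the other,
and there is an isomorphism
\[ \delta\colon\cF_1(M)\to\cF_1(M')(q), \]
natural for maps of such sequences.
\end{lemma}

\begin{proof}
Let $\Spec R$ be the chart $Y_i\ne0$. On it $\theta$ becomes multiplication
by $t=\sum_j(Y_j/Y_i)X_j$. We can replace the generator $X_i$ by $t$, so
$R\otimes_kkE$ is free over $R[t]/(t^p)$. In particular, $X_\alpha$ has only
blocks of length $p$ on a free module. In a short exact sequence of
$K[t]/(t^p)$-modules with free middle term, Schanuel's lemma matches the
blocks of length $\ell<p$ at one end with those of length $p-\ell$ at the
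other. Using this $\ep$ times proves the statement about Jordan types.

For a $kE$-module $L$, let $\cH^*(L)$ be the cohomology sheaves of the
complex
\[ \cdots\to\wt L(1-p)\xrightarrow{\theta^{p-1}}\wt L
   \xrightarrow{\ \theta\ }\wt L(1)\xrightarrow{\theta^{p-1}}\wt L(p)
   \xrightarrow{\ \theta\ }\wt L(p+1)\to\cdots \]
with $\wt L$ in degree zero. This complex is an exact functor of $L$, and by
the first paragraph it is acyclic when $L$ is free. So the composite of $\ep$
connecting maps is a natural isomorphism
$\delta\colon\cH^0(M)\to\cH^\ep(M')=\cH^0(M')(q)$. By
Lemma~\ref{le:type}(2), $\cH^0$ agrees with $\cF_1$ on $M$ and $M'$.
\end{proof}

Put $A_i=k[X_i]/(X_i^p)$, and let $J_i$ be the complex
\[ A_i\xrightarrow{\ X_i\ }A_i\xrightarrow{X_i^{p-1}}A_i
   \xrightarrow{\ X_i\ }A_i\xrightarrow{X_i^{p-1}}\cdots \]
starting in degree zero. The identity maps $J_i^m\to J_i^{m+\ep}$ $(m\ge0)$
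form a chain map $x_i$. By the K\"unneth formula,
$I=J_1\otimes_k\dots\otimes_kJ_r$ is a complex of free $kE$-modules whose
only cohomology is the trivial module spanned by
$\sigma=X_1^{p-1}\cdots X_r^{p-1}\in I^0$. Let $x_i$ act on the $i$th
factor. These operators commute with each other and with $kE$. They also
commute with the differential $d$, since $(-1)^\ep=1$ in $k$. As a module
over $S=k[x_1,\dots,x_r]$, the complex $I$ is generated by the finite
dimensional spaces $J_1^{m_1}\otimes\dots\otimes J_r^{m_r}$ with all
$m_i<\ep$. Since $S$ is Noetherian, the submodule
\[ W=\bigoplus_{m\ge0}W_m,\qquad
   W_m=\Ker(d\colon I^{\ep m}\to I^{\ep m+1}), \]
is a finitely generated graded $S$-module, where each $x_i$ has degree one.

\begin{prop}\label{pr:W}
Each $W_m$ has stable constant Jordan type $[1]^1$. There are isomorphisms
$\cF_1(W_m)\cong\cO(qm)$ under which $x_i\colon W_m\to W_{m+1}$ induces
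multiplication by $Y_i^q$.
\end{prop}

\begin{proof}
We have $W_0=k\sigma$ and $\cF_1(W_0)=\cO$. Lemma~\ref{le:shift}, applied to
the sequences
\[ 0\to W_m\to I^{\ep m}\to\dots\to I^{\ep m+\ep-1}\to W_{m+1}\to0, \]
gives the Jordan type of $W_m$ and isomorphisms
$\delta^m\colon\cF_1(W_m)\to\cO(qm)$. The operator $x_i$ maps each sequence
to the next, so naturality gives $\delta^{m+1}x_i=(\delta x_i)\delta^m$ on
$\cF_1(W_m)$. It remains to check that $\delta(x_i\sigma)=Y_i^q\sigma$.

Let $e_m\in I^m$ be the tensor with $1\in J_i^m$ in place $i$ and
$X_j^{p-1}\in J_j^0$ in each place $j\ne i$. Then
\[ \sigma=X_i^{p-1}e_0,\qquad de_0=X_ie_1,\qquad de_1=X_i^{p-1}e_2,\qquad
   \theta e_m=Y_iX_ie_m. \]
The connecting maps are computed by lifting along $d$ and applying $\theta$
or $\theta^{p-1}$:
\begin{align*}
p=2&:\quad x_i\sigma=de_0,\quad \theta e_0=Y_i\sigma;\\
p>2&:\quad x_i\sigma=de_1,\quad \theta e_1=d(Y_ie_0),\quad
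       \theta^{p-1}(Y_ie_0)=Y_i^p\sigma.
\end{align*}
In both cases the result is $Y_i^q\sigma$.
\end{proof}


\section{The construction}\label{se:main}

Let $\cF$ be a vector bundle of rank $s$ on $\bP^{r-1}$. Identifying
$\Proj S$ with $\bP^{r-1}$ by $x_i\mapsto Y_i$, choose a finitely generated
graded $S$-module $N$ with associated sheaf $\cF$. Fix a finite homogeneous
presentation of $N$, with generators of degrees $a_u$, relations of degrees
$b_v$, and matrix $f(x_1,\dots,x_r)$.

By a \emph{finite $\cO[x]$-module} we mean a sum $G=\bigoplus_{m\ge0}G_m$ of
coherent sheaves on $\bP^{r-1}$ with commuting maps
$x_i\colon G_m\to G_{m+1}$, whose sections over each of the $r$ standard
charts $\Spec R$ are finitely generated over $R[x]=R[x_1,\dots,x_r]$. These
form an abelian category, with kernels and cokernels taken degreewise. Define
\begin{equation}\label{eq:T}
T_n(G)=(G\otimes_SN)_n=\coker\Bigl(\,\bigoplus_vG_{n-b_v}
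  \xrightarrow{f(x_1,\dots,x_r)}\bigoplus_uG_{n-a_u}\Bigr).
\end{equation}
This is a coherent sheaf on $\bP^{r-1}$, and $T_n$ commutes with
$-\otimes_\cO\cO(j)$.

We use Serre's theorem in the following form
\cite[II, Ex.~5.9(b) and III, Theorem~5.2]{Hartshorne}. Let $R$ be a finitely
generated commutative $k$-algebra, and $L$ a finitely generated graded
$R[x]$-module with associated sheaf $\cL$ on $\Proj R[x]$. Then for $n\gg0$
the natural map $L_n\to H^0(\cL(n))$ is bijective, and $H^j(\cL(n))=0$ for
all $j>0$. The next lemma is a standard consequence; the argument for (2)
is the one used for \cite[III, Theorem~9.9]{Hartshorne}.

\begin{lemma}\label{le:T}\
\begin{enumerate}
\item Given a map of finite $\cO[x]$-modules, $T_n$ preserves its kernel,
image and cokernel for all $n\gg0$.
\item If $G$ is a finite $\cO[x]$-module with every $G_m$ locally free, then
$T_n(G)$ is locally free for all $n\gg0$.
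\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many standard charts, so we may work over one of them,
$\Spec R$. A finite $\cO[x]$-module $G$ determines a coherent sheaf $\cG$ on
$\Proj R[x]$. The sheaf determined by $G\otimes_SN$ is $\cG\otimes\cF_R$,
where $\cF_R$ is the pullback of $\cF$ along $\Proj R[x]\to\Proj S$. By
Serre's theorem, for $n\gg0$ we have
\[ T_n(G)=H^0(\cG\otimes\cF_R(n)),\qquad
   H^j(\cG\otimes\cF_R(n))=0\quad(j>0). \]

(1) As $\cF_R$ is locally free, $G\mapsto\cG\otimes\cF_R$ is exact. So any
given short exact sequence stays exact under $T_n$ for $n\gg0$. Apply this to
the two short exact sequences relating the kernel, image and cokernel of the
map.

(2) Since $G$ is flat over $R$, so is $\cG$, and hence so is
$\cG\otimes\cF_R(n)$. For $n\gg0$ the \v Cech complex of this sheaf for the
standard cover thus gives an exact sequence
\[ 0\to T_n(G)\to C^0\to\dots\to C^{r-1}\to0 \]
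with each $C^j$ flat over $R$. A surjection of flat modules has flat kernel.
Working from the right, we find that $T_n(G)$ is flat. Being finitely
generated, it is locally free.
\end{proof}

Let $\phi\colon\bP^{r-1}\to\bP^{r-1}$ be the $k$-morphism given by
$Y_i\mapsto Y_i^q$. It is the identity for $p=2$ and is $F$ for $p$ odd, so
Theorem~\ref{th:main} is contained in the following statement.

\begin{theorem}\label{th:precise}
Let $M_n$ be the finitely generated $kE$-module
\[ M_n=(W\otimes_SN)_n=\coker\Bigl(\,\bigoplus_vW_{n-b_v}
  \xrightarrow{f(x_1,\dots,x_r)}\bigoplus_uW_{n-a_u}\Bigr). \]
For all $n\gg0$, the module $M=\Omega^{\ep n}M_n$ has stable constant Jordan
type $[1]^s$, and $\cF_1(M)\cong\phi^*(\cF)$.
\end{theorem}

\begin{proof}
The sum $\wt W=\bigoplus_m\wt W_m$ is a finite $\cO[x]$-module, and $\theta$
commutes with the $x_i$. By \eqref{eq:T}, the functor $T_n$ takes $\wt W$ to
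$\wt M_n$ and $\theta$ to $\theta_{M_n}$. Now $\Ker\theta\cap\im\theta^j$ is
the kernel of $\theta$ on $\im\theta^j$. So the sheaves $\coker\theta^j$ and
$\cF_i$ are obtained from the powers of $\theta$ by forming finitely many
kernels, images and cokernels. By Lemma~\ref{le:T}(1), for $n\gg0$ and
$1\le i,j\le p$ we therefore have
\[ \coker\theta_{M_n}^j\cong
   T_n\Bigl(\bigoplus_m\coker\theta_{W_m}^j\Bigr),\qquad
   \cF_i(M_n)\cong T_n\Bigl(\bigoplus_m\cF_i(W_m)\Bigr). \]

By Proposition~\ref{pr:W} and Lemma~\ref{le:type}, each
$\coker\theta_{W_m}^j$ is locally free, and $\cF_i(W_m)=0$ for $1<i<p$.
The first isomorphism and Lemma~\ref{le:T}(2) show that the sheaves
$\coker\theta_{M_n}^j$ are locally free for $n\gg0$. The second shows that
$\cF_i(M_n)=0$ for $1<i<p$. For $i=1$ and $n$ at least as large as all $a_u$
and $b_v$, it combines with Proposition~\ref{pr:W} to give
\[ \cF_1(M_n)\cong\coker\Bigl(\,\bigoplus_v\cO(qn-qb_v)
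   \xrightarrow{f(Y_1^q,\dots,Y_r^q)}\bigoplus_u\cO(qn-qa_u)\Bigr)
   \cong\phi^*(\cF)(qn). \]
The last step holds because $f(Y_1,\dots,Y_r)$ presents $\cF$ and $\phi^*$ is
right exact. This sheaf has rank $s$, so $M_n$ has stable constant Jordan type
$[1]^s$ by Lemma~\ref{le:type}(1). Finally, $n$ applications of
Lemma~\ref{le:shift} show that $M$ has the same stable constant Jordan type,
and that $\cF_1(M)\cong\cF_1(M_n)(-qn)\cong\phi^*(\cF)$.
\end{proof}

\begin{remark}
The field $k$ need not be perfect. As in the proof in \cite{BP}, we have taken
$F$ to be a morphism over $k$. Theorem~\ref{th:main}(ii) also holds for the
absolute Frobenius. To see this, apply Theorem~\ref{th:precise} to the base
change of $\cF$ along the $p$th power map of $k$, which is presented by
raising the coefficients of $f$ to the $p$th power.
\end{remark}

\end{document}
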